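\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\x{{\bf x}}\def\k{{\bf k}}\def\n{{\bf n}}\def\s{{\bf s}}\def\p{{\bf p}}
\def\u{{\bf u}}\def\v{{\bf v}}\def\W{{\bf W}}\def\U{{\bf U}}\def\e{{\bf e}}
\def\tb{{\bf t}}\def\ep{\varepsilon}\def\d{{\rm d}}\def\Re{{\rm Re}\,}
\def\bphi{\boldsymbol\phi}\def\bpsi{\boldsymbol\psi}
\def\av#1{\langle #1\rangle}
\begin{document}

\centerline{\LARGE An exact migration law for stiff}
\vskip 5pt
\centerline{\LARGE non-spherical cells in channel flow}
\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 5pt
The transverse drift of an elastic spheroid in a channel flow is obtained in closed
form, to first order in the deformation, for every aspect ratio and orientation.
Oblate cells with aspect ratio at least $1/8$ abandon flipping for rolling and then
move to the middle of the channel. No critical vessel width is involved. Cells that
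keep flipping move inwards if they are roughly spherical, and outwards if they are
sufficiently slender or thin.
\vskip 1cm

In vessels a few tens of microns wide, red cells gather near the axis and leave a
layer of plasma at the walls. The resulting drop in apparent viscosity is the
Fahraeus-Lindqvist effect. Inertia is negligible at these scales and a rigid spheroid
does not migrate \cite{breth}, so an isolated cell must owe its drift to deformation.
A red cell in plasma is a difficult case: it is far from spherical, and it is stiff
enough to rotate almost rigidly.

Olla \cite{olla} proposed a model for this regime, based on symmetry and dimensional
analysis, with undetermined coefficients and with the cell axis confined to the plane
of shear. In that model the quadratic shear locks the orientation of the cell in a
central region, and the walls then push it to the axis. Outside this region the cell
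flips, with a mean drift of order $r^6$, where $r$ is the ratio of cell size to channel
width. Efficient migration thus requires a width below a critical value.

To my knowledge, the analytical results on migration due to quadratic shear are
expansions around a sphere. They cover drops \cite{chan}, elastic beads
\cite{murata,verma}, capsules \cite{helmy} and vesicles \cite{olla00,danker}; see
\cite{bureau} for a review of non-inertial lift. Elastic ellipsoids of any shape have
been treated in linear flows \cite{roscoe,gao,sana}, where there is no drift without a
wall. Otherwise, strongly non-spherical particles have been studied by simulation and
experiment. These show changes of orbit for elastic spheroids and capsules
\cite{villone,wang}, rolling of red cells \cite{dupire}, and migration of flexible
fibers away from the axis \cite{farutin}.
\vskip 5pt
This letter removes the restriction to nearly spherical shapes, for a cell modelled as
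a homogeneous elastic solid. The main result is the drift law, Eqn. (\ref{law}), which
contains no free parameters. Together with the law for the change of orbit, Eqn.
(\ref{orbit}), it shows that red-cell-like shapes migrate inwards with a velocity of
order $r^3$ rather than $r^6$, without any locking of the orientation. It also shows
that the direction of migration depends on the aspect ratio. The method is a regular
expansion in the deformation, followed by averaging over the rotation.

Consider a plane channel of half-width $d$, with Stokes flow $V(1-y^2/d^2)\e_x$ and
viscosity $\mu$. At a distance $y'$ from a cell centered at $y$, the flow is
\begin{equation}
\u^\infty=\e_x(u_0+\beta y'+\gamma y'^2),\qquad \beta=-2Vy/d^2,\quad\gamma=-V/d^2 .
\end{equation}
The cell is incompressible, free of external force and torque, and has shear modulus
$G$. Its rest shape is a spheroid with equatorial radius $R$ and polar semi-axis $cR$.
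Its symmetry axis is $\p=(X,Y,Z)$, with components along the flow, the gradient and the
vorticity. Put $q=c^2$ and $\tau=\mu/G$. The small parameters, at fixed $c$, are
${\rm Ca}=\tau V/d$ and $r=R/d$. Lengths are in units of $R$ unless $R$ is shown.
The walls are ignored at first; their effect is considered at the end.

Write the surface as $\x=Q^{1/2}\s$, with $|\s|=1$ and $Q=I+(q-1)\p\p$, and let
$\av{\cdot}$ be the average over $\s$. The vector $\k=Q^{-1}\x$ is along the normal $\n$,
and $\n\,\d S=c\,\k\,\d\Omega$. Let $\Gamma=(I-\n\n)/k^2$ be the Oseen tensor at wave
vector $\k$. The flow past a rigid ellipsoid is $\u^\infty-\u_S$, where $\u_S$ is the
single layer potential of the traction. Write the force on a surface element as
$\mu c\,\bphi(\s)\d\Omega$. If the components of $\bphi$ and $\bpsi$ are spherical
harmonics of degrees $n$ and $m$, then
\begin{equation}
\av{\bpsi\cdot\u_S}=\frac{2\,i^{m-n}}{\pi}\int_0^\infty j_m(\chi)j_n(\chi)\,\d\chi\;
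\av{\bpsi\cdot\Gamma\bphi}=\frac{\delta_{mn}}{2n+1}\av{\bpsi\cdot\Gamma\bphi}.
\label{layer}
\end{equation}
The first equality is the Fourier integral for $\u_S$, with the wave vector written as
$\chi\k(\s)$. For the second, the average vanishes when $m-n$ is odd, and the Bessel
integral vanishes when $m-n$ is even and nonzero.

Eqn. (\ref{layer}) is a form of the classical conservation of polynomial degree by
ellipsoids \cite{eshelby,kim}. The case $n=0$ shows that a translating ellipsoid has
constant $\bphi$. By the reciprocal theorem, a decaying Stokes flow then carries no
force exactly when its surface average is zero. In particular, a free rigid ellipsoid
moves with velocity $\av{\u^\infty}$, which is along $\e_x$ for every shape and
orientation.

To leading order, the cell is deformed by the traction acting on the rigid spheroid.
Let the displacement be $\tau\W$, and let $\ep$ be the strain of $\W$. Incompressible
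elasticity has the form of the Stokes equation, so $\bphi=(2\ep-\Pi I)\k$, with $\Pi$ a
pressure. Linear fields $\W$ produce all the torque-free tractions of degree one.
Solenoidal quadratic fields produce all those of degree two, because the map
$\W\mapsto\bphi$ is injective and both spaces have dimension 15. Hence
$\W=\W^L+\W^Q$, where $\W^L=\ep^L\x$, and $\W^Q$ is quadratic up to a constant.

Now test the no-slip condition against the traction $\bphi'$ of another such field of
degree $n$. The divergence theorem gives
$\av{\bphi'\cdot\u^\infty}=2\av{\ep':\ep^\infty}/(2n+1)$, with $\ep^\infty$ the strain
rate of the degree $n$ part of $\u^\infty$. Eqn. (\ref{layer}) then gives, for $n=1,2$,
\begin{equation}
2\av{\tb(\ep')\cdot\tb(\ep)}=\av{\ep':\ep^\infty}\quad\hbox{for all }\ep',
\qquad \tb(\ep)=(I-\n\n)\ep\n .
\label{weak}
\end{equation}
The form on the left is positive definite. Indeed, $\tb=0$ means that $\bphi$ is $\k$
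times a constant or linear pressure, and absence of net force makes this pressure
constant, so that $\ep=0$.

The drift follows by perturbing the boundary. Fix the cell center by $\av{\W}=0$.
In the frame of the rigid spheroid, the unperturbed velocity vanishes on the surface and
has normal derivative $2\tb(\ep)$. The first order correction to the flow therefore has
the boundary value
$\delta\U+\delta\boldsymbol\Omega\times\x+\tau[\dot\W-2(\W\cdot\n)\tb]$, where the dot is
taken in the rotating frame. As in the theory of swimming \cite{stone}, absence of force
requires the average of this quantity to vanish:
\[
\delta\U=2\tau\av{(\W\cdot\k)\,\Gamma\ep\k}.
\]
By parity, only products of a linear and a quadratic field survive. The product of
$\W^L$ and $\ep^Q$ is the change in rigid velocity when one ellipsoid is replaced by
another, so it is along $\e_x$. This leaves
\begin{equation}
\dot y=2\tau\,\e_y\cdot\av{(\W^Q\cdot\k)\,\v},\qquad \v=\Gamma\ep^L\k .
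\label{recip}
\end{equation}
Thus the quadratic shear bends the cell, and the linear shear propels the bent cell
sideways. The center defined here differs from the centroid by a bounded
$O(\tau\gamma R^2)$ amount, which does not affect the mean drift.
\vskip 5pt
To evaluate Eqn. (\ref{recip}), take body axes with $x_3$ along $\p$, and put
\[
z=x_1+ix_2,\quad \zeta=x_3/q,\quad \rho=|z|^2,\quad \eta=\zeta^2,\quad
K=k^2=\rho+\eta,\quad \{f\}=\av{f/K^2}.
\]
On the surface, $\rho=1-s_3^2$ and $\rho+q\eta=1$. Only two moments are needed,
$A=\{\rho^2\eta\}$ and $B=\{\rho\eta^2\}$; their sum is denoted by $S$. Integrating the
$s_3$-derivatives of $s_3\rho^2/K$ and $s_3^3\rho/K$ over $(0,1)$ gives the others:
\begin{equation}
M\equiv\{\rho^3\}=(1+2q)A+4qB,\qquad \{\eta^3\}=(3A+B)/(2q).
\end{equation}
Moments of lower degree are obtained by multiplying by $\rho+q\eta$. In this way
$\av{\rho}=2/3$ becomes $(3+2q)A+(1+4q)B=2/3$, and the depolarization factor
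$L=\av{\eta/K}$ equals $\frac52A+(q+\frac32)B$. Therefore
\begin{equation}
A=\frac{3+2q-3L(1+4q)}{6(1-q)^2},\quad B=\frac{3L(3+2q)-5}{6(1-q)^2},\quad
L=\frac{1}{1-q}\Big(1-\frac{c\arccos c}{\sqrt{1-q}}\Big),
\label{AB}
\end{equation}
where $\arccos c/\sqrt{1-q}$ is read as ${\rm arccosh}\,c/\sqrt{q-1}$ for $c>1$.
One inequality will be used repeatedly:
\begin{equation}
A>cB\qquad\hbox{for every }c>0 .
\label{ineq}
\end{equation}
To prove it, substitute $u=c\eta/\rho$. Then $A-cB$ is a positive multiple of
\[
\int_0^\infty u^{1/2}(1-u)(c+u)^{-2}(1+cu)^{-5/2}\,\d u .
\]
Under $u\to1/u$, the part $u>1$ becomes the integral over $(0,1)$ of the same function
times $-[u(1+cu)/(c+u)]^{1/2}$. This factor has modulus less than one, which proves
Eqn. (\ref{ineq}).

Describe a traceless strain by $\ep_0=\ep_{33}$, $\ep_1=\ep_{13}+i\ep_{23}$ and
$\ep_2=\frac12(\ep_{11}-\ep_{22})+i\ep_{12}$, so that
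$\ep:\ep=\frac32\ep_0^2+2|\ep_1|^2+2|\ep_2|^2$. For a vector, write $v_+=v_1+iv_2$.
The meridional and azimuthal components of $\tb$ are
\begin{equation}
t_m=\frac{\zeta\,\Re(\ep_2\bar z^2)-\frac32\ep_0\rho\zeta+(\eta-\rho)\Re(\ep_1\bar z)}
{K\sqrt\rho},\qquad
t_\varphi=\frac{{\rm Im}(\ep_2\bar z^2+\ep_1\zeta\bar z)}{\sqrt{K\rho}} .
\label{tang}
\end{equation}
The linear shear has strain rate $E=\beta D$, with $D=\frac12(\e_x\e_y+\e_y\e_x)$.
For constant strains Eqn. (\ref{weak}) is diagonal, and gives
\begin{equation}
\ep^L_j=E_j/\lambda_j,\qquad \lambda_0=3(A+qB),\quad \lambda_1=\tfrac32(1+q)S,\quad
\lambda_2=\tfrac32(1+q)A+3qB .
\label{lambda}
\end{equation}

The general solenoidal quadratic field, and its strain, can be written as
\begin{align*}
W_+&=\tfrac12\sigma\bar z^2+a\bar zx_3+\alpha\rho-\tfrac12(\bar\alpha+\tfrac12\bar h)z^2
+(F-\tfrac12h)x_3^2+(2if_t-a_0)zx_3,\\
W_3&=\Re[(f-\tfrac12a)\bar z^2]+x_3\Re(h\bar z)+a_0x_3^2+(f_0+\tfrac12a_0)\rho,\\
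\ep_2&=\sigma\bar z+\alpha z+ax_3,\qquad \ep_1=f\bar z+(f_0+if_t)z+Fx_3,\qquad
\ep_0=\Re(h\bar z)+2a_0x_3 .
\end{align*}
The complex amplitudes $\sigma$, $(a,f)$ and $(\alpha,h,F)$ have azimuthal numbers 3, 2
and 1, and the real amplitudes $(a_0,f_0)$ have azimuthal number 0. These families
decouple. The real torsion amplitude $f_t$ also decouples and does not enter
$\W\cdot\k$. Put
\[
g=f+qa,\qquad g_1=\alpha-qF-\tfrac32h,\qquad g_0=f_0-3qa_0 .
\]
Apart from factors $\cos m\varphi$ and $-\sin m\varphi$, the pairs
$(Kt_m,\sqrt K t_\varphi)$ of the four families are
\[
(\sigma\rho\zeta,\ \sigma\rho),\quad \sqrt\rho\,(g\eta-f\rho,\ g\zeta),\quad
(\zeta(g_1\rho+qF\eta),\ \alpha\rho+qF\eta),\quad \sqrt\rho\,(g_0\eta-f_0\rho,\ 0).
\]
With a superscript $\infty$ for the amplitudes of the ambient flow, Eqn. (\ref{weak})
becomes
\begin{equation}
\begin{gathered}
(M+2A)\sigma=\tfrac43\sigma^\infty;\\
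(A+2B)g-Af=\tfrac23a^\infty,\qquad Mf-Ag=\tfrac23(2f^\infty-a^\infty);\\
Ag_1+qBF=-\tfrac13h^\infty,\qquad (M+A)\alpha+qSF=\tfrac13(4\alpha^\infty+h^\infty),\\
Bg_1+S\alpha+(3A+B+qB)F=\tfrac13(2F^\infty-h^\infty);\\
Bg_0-Af_0=-\tfrac13a_0^\infty,\qquad Mf_0-Ag_0=\tfrac13(a_0^\infty+2f_0^\infty).
\end{gathered}
\label{system}
\end{equation}

Choose $x_1$ so that $y'=\nu x_1+Yx_3$, with $\nu^2=1-Y^2$, and put $\xi=(\e_x)_+$.
Then $\nu\Re\xi=-XY$ and $|\xi|^2=1-X^2$, while $D_0=XY$, $D_1=\frac12(\xi Y+\nu X)$ and
$D_2=\frac12\xi\nu$. The quadratic shear has strain rate $2\gamma y'D$. Omitting the
common factor $\gamma$, its amplitudes are
\[
\sigma^\infty=\alpha^\infty=\nu D_2,\quad a^\infty=2YD_2,\quad f^\infty=\nu D_1,\quad
F^\infty=2YD_1,\quad h^\infty=2\nu XY,\quad a_0^\infty=XY^2,
\]
and $f_0^\infty=\nu\Re D_1$. Note that $2f^\infty-a^\infty=a_0^\infty+2f_0^\infty=X\nu^2$.
Only four components of the solution of Eqn. (\ref{system}) will be needed. Cramer's
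rule gives
\begin{equation}
\begin{gathered}
qSa_0=X(w_1\nu^2+w_2Y^2),\qquad qSa=w_4YD_2-w_3X\nu^2,\\
qSh=w_5\nu XY+w_6\nu D_2+w_7YD_1,\qquad A\sigma=w_8\nu D_2,
\end{gathered}
\label{sol}
\end{equation}
where
\begin{gather*}
w_1=\frac{S(B-A)}{9\Delta_0},\quad w_2=\frac{2qS(A+2B)}{9\Delta_0},\quad
w_3=\frac{2SB}{3\Delta_2},\quad w_4=\frac{4qS(A+2B)}{3\Delta_2},\\
w_5=\frac{4qSH_1}{9\Delta_1},\quad w_6=\frac{8qSH_2}{9\Delta_1},\quad
w_7=\frac{8q^2SH_3}{9\Delta_1},\quad w_8=\frac{4A}{3(M+2A)},
\end{gather*}
and
\begin{align*}
\Delta_0&=BM-A^2,\qquad \Delta_2=qA^2+(1+4q)AB+4qB^2,\\
\Delta_1&=(6+5q)A^3+(2+14q+2q^2)A^2B+(q+2q^2)AB^2-4q^2B^3,\\
H_1&=(9+9q+2q^2)A^2+(3+11q+2q^2)AB-4q^2B^2,\\
H_2&=(3+q)A^2+(1+q)AB-2qB^2,\\
H_3&=-(3+2q)A^2+(1-2q)AB+4qB^2 .
\end{align*}
The $\Delta_j$ are positive, because the form in Eqn. (\ref{weak}) is positive definite.

After subtracting its average from $\W^Q$, one finds
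$\W^Q\cdot\k=\zeta N_0+\Re(N_1\bar z+N_2\zeta\bar z^2+N_3\bar z^3)$, with
\begin{align*}
N_0&=\tfrac16\rho\,[2f_0+(1-8q)a_0]+\tfrac13q\eta\,[(2q-1)a_0-2f_0],
&N_2&=g-\tfrac12a,\\
N_1&=-\tfrac1{12}\rho\,[2\alpha+4qF+(3-2q)h]+\tfrac13q\eta\,[2qF-2\alpha+(3-q)h],
&N_3&=\tfrac12\sigma .
\end{align*}
The other factor in Eqn. (\ref{recip}) is
\begin{align*}
K^2v_+&=-\tfrac32\ep^L_0\eta z+\zeta(\ep^L_1\eta-\bar\ep^L_1z^2)
+\ep^L_2\bar z(\eta+\tfrac12\rho)-\tfrac12\bar\ep^L_2z^3,\\
K^2v_3&=\tfrac32\ep^L_0\rho\zeta+(\rho-\eta)\Re(\ep^L_1\bar z)-\zeta\Re(\ep^L_2\bar z^2).
\end{align*}
Averaging over the azimuth gives $\dot y=\tau(\nu\Re U_++YU_3)$, where
\begin{equation}
\begin{aligned}
U_+&=-\tfrac32\ep^L_0\{N_1\rho\eta\}+2\ep^L_1\{N_0\eta^2\}-\bar\ep^L_1AN_2
+\ep^L_2\{\bar N_1\rho(\eta+\tfrac12\rho)\}-\tfrac12\bar\ep^L_2MN_3,\\
U_3&=3\ep^L_0\{N_0\rho\eta\}-\Re\big(\bar\ep^L_1\{N_1\rho(\eta-\rho)\}\big)
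-\Re(\bar\ep^L_2AN_2).
\end{aligned}
\label{UU}
\end{equation}
The seven moments appearing here reduce to the components in Eqn. (\ref{sol}):
\begin{equation}
\begin{aligned}
\{N_1\rho\eta\}&=qSh-\tfrac1{27}[(3+6q+2q^2)h^\infty+2(3+2q)\alpha^\infty-4q^2F^\infty],\\
\{N_1\rho(\eta+\tfrac12\rho)\}&=\tfrac12qSh-\tfrac16(h^\infty+2\alpha^\infty),\\
\{N_1\rho(\eta-\rho)\}&=2qSh-\tfrac29q\,[(3+q)h^\infty+2\alpha^\infty-2qF^\infty],\\
\{N_0\rho\eta\}&=-qSa_0+\tfrac2{27}(1+q)a_0^\infty+(1-2q)(a_0^\infty+2f_0^\infty)/(54q),\\
\{N_0\eta^2\}&=qSa_0-\tfrac29a_0^\infty-(a_0^\infty+2f_0^\infty)/(18q),\\
AN_2&=2qSa-\tfrac23a^\infty+(2f^\infty-a^\infty)/(3q),\\
MN_3&=\tfrac23\sigma^\infty-A\sigma .
\end{aligned}
\label{ident}
\end{equation}
Each line is checked by eliminating the ambient amplitudes with Eqn. (\ref{system}) and
comparing the coefficients of $A$ and $B$. Finally, insert Eqns. (\ref{lambda}),
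(\ref{sol}) and (\ref{ident}) into Eqn. (\ref{UU}), and use
\begin{gather*}
2\Re D_2=-XY,\qquad 4|D_2|^2=\nu^2(1-X^2),\qquad 2\nu\Re D_1=X(1-2Y^2),\\
4\nu\Re(D_1\bar D_2)=\nu^2Y(1-2X^2),\qquad 4|D_1|^2=X^2(1-2Y^2)+Y^2(1-2X^2).
\end{gather*}
The result is the drift law, valid for every aspect ratio and orientation:
\begin{equation}
\dot y=\tau\beta\gamma R^2P=\frac{2\mu V^2R^2}{Gd^4}\,P\,y,\qquad
P=\frac{P_0}{\lambda_0}+\frac{P_1}{\lambda_1}+\frac{P_2}{\lambda_2},
\label{law}
\end{equation}
with
\begin{align*}
P_0&=X^2Y^2(\kappa_1\nu^2+\kappa_2Y^2),\\
P_1&=X^2(1-2Y^2)(\kappa_3\nu^2+\kappa_4Y^2)+Y^2(1-2X^2)(\kappa_5\nu^2+\kappa_6Y^2),\\
P_2&=\nu^2[\kappa_7X^2Y^2+(1-X^2)(\kappa_8\nu^2+\kappa_9Y^2)],
\end{align*}
and
\begin{align*}
\kappa_1&=\frac{1+q+10q^2}{18q}-3w_1-\tfrac34(2w_5-w_6+w_7),
&\kappa_2&=\tfrac29(1+q+q^2)-3w_2+\tfrac34w_7,\\
\kappa_3&=w_1+w_3-\frac{2}{9q},
&\kappa_4&=\tfrac29(3q-1)+w_2-w_5-\tfrac12w_7,\\
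\kappa_5&=\tfrac19(3+q)-\tfrac12(w_4+w_6),
&\kappa_6&=-\tfrac29q^2-\tfrac12w_7,\\
\kappa_7&=\frac{1+q}{6q}-w_3-\tfrac14w_5-\tfrac18w_7,
&\kappa_8&=\tfrac18(w_6+w_8)-\tfrac16,\\
\kappa_9&=\tfrac13-\tfrac12w_4+\tfrac18w_7 .
\end{align*}
Negative $P$ means drift towards the axis.

The sphere provides a check. There $A=8/105$, $B=2/35$, $\lambda_j=2/5$ and
\[
(w_1,\dots,w_8)=(-\tfrac1{72},\tfrac5{18},\tfrac18,\tfrac56,\tfrac{17}{18},\tfrac5{18},
-\tfrac29,\tfrac16).
\]
Hence $\kappa_1=\kappa_2=-1/3$, $\kappa_7=0$, and the other six coefficients equal $-1/9$.
The dependence on $X$ and $Y$ cancels, as it must, and $P=-5/18$.
\vskip 5pt
The mean drift depends on the Jeffery orbit followed by $\p$, and this orbit is itself
changed by the deformation. By parity, the quadratic shear affects $\dot\p$ first at
order $\tau\gamma^2R^2$. For $|y|\gg R$ this is small compared with $\tau\beta^2$, so only
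the linear shear needs to be considered.

In linear shear the cell remains an ellipsoid \cite{roscoe}. Its shape matrix is
$Q+\delta Q$, with $\delta Q=\tau(\ep^LQ+Q\ep^L)$. Subtracting from the flow the uniform
straining of the cell material leaves a rigid, torque-free ellipsoid in the strain rate
$E-\tau\dot\ep^L$. Let $\Theta=\frac12\beta(\e_x\e_y-\e_y\e_x)$ be the ambient spin.
Jeffery's law \cite{jeffery} states that a rigid ellipsoid has spin $\Theta+\Omega'$, with
$\Omega'Q+Q\Omega'=EQ-QE$. At order zero this gives
$\dot\p=\Theta\p+\Lambda(E\p)_\perp$, where $\Lambda=(q-1)/(q+1)$ and $\perp$ denotes
projection normal to $\p$. At first order,
\[
\delta\Omega\,Q+Q\,\delta\Omega=(E-\Omega')\delta Q-\delta Q(E+\Omega')
-\tau(\dot\ep^LQ-Q\dot\ep^L).
\]
Apply this to $\p$ and project. With $J=E\Theta-\Theta E=\frac12\beta^2(\e_y\e_y-\e_x\e_x)$,
\begin{align*}
\frac{\delta\dot p_+}{\tau}&=(1-\Lambda^2)(\tfrac32\ep^L_0E_1-\ep^L_2\bar E_1)
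+E_2\bar\ep^L_1-\tfrac32E_0\ep^L_1-\Lambda\dot\ep^L_1,\\
\lambda_1\dot\ep^L_1&=\Lambda(E_2\bar E_1-\tfrac32E_0E_1)+(J\p)_+ .
\end{align*}
Since $(E^2\p)_+=E_2\bar E_1+\frac12E_0E_1$, this is
\begin{equation}
\begin{gathered}
\delta\dot\p=\tau\big[b_1E_0E\p+b_2E^2\p-(\Lambda/\lambda_1)J\p\big]_\perp,\\
b_2=(1-\Lambda^2)\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big),\qquad
b_1=\tfrac32(1-\Lambda^2)\Big(\frac1{\lambda_0}-\frac1{\lambda_1}\Big)-\tfrac12b_2 .
\end{gathered}
\label{dp}
\end{equation}

The Jeffery orbits are $X=cCZ\cos\psi$, $Y=-CZ\sin\psi$, with $\psi$ uniform in time.
Rolling about the vorticity axis is $C=0$, and flipping in the plane of shear is
$C=\infty$. Eqn. (\ref{dp}) gives
\[
\frac{\d\ln C}{\d t}=\tau\beta^2\Big[\tfrac12b_1(1+q)C^2Z^2\sin^2\psi\cos^2\psi
+\tfrac14b_2+\frac{\Lambda}{2\lambda_1}\cos2\psi\Big].
\]
Now average over $\psi$, as is done for inertial corrections \cite{einarsson}. The mean of
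$Z^2\sin^2\psi\cos^2\psi$ is $\frac12(\sqrt{1+qC^2}+\sqrt{1+C^2})^{-2}$. Also
$\lambda_2-\lambda_1=\frac32(q-1)B$ and $\lambda_1-\lambda_0=\frac32(q-1)(A-B)$. Hence
\begin{equation}
\begin{gathered}
\frac{\d\ln C}{\d t}=\tau\beta^2\,\frac{3q(q-1)}{4(1+q)^2\lambda_1}\,\Phi,\qquad
\Phi=\frac{(2-\omega)B}{\lambda_2}+\frac{3\omega(A-B)}{\lambda_0},\\
0\le\omega=\frac{(1+q)C^2}{(\sqrt{1+qC^2}+\sqrt{1+C^2})^2}\le\frac{1+q}{(1+c)^2}<1 .
\end{gathered}
\label{orbit}
\end{equation}

The factor $\Phi$ is positive on every orbit when $c\ge1/8$. This is clear if $A\ge B$.
Otherwise, Eqn. (\ref{ineq}) implies $c<1$ and $1<b<1/c$, where $b=B/A$. The condition
$\Phi>0$ then reads
\[
2(2-\omega)>3\omega\Big(1-\frac1b\Big)\frac{1+q+2qb}{1+qb}.
\]
The right side increases with $b$, and equals $3\omega(1-q)$ at $b=1/c$. It is therefore
enough that $\omega(5-3q)<4$. At the largest $\omega$ this is $8c+2c^2+3c^4>1$, which
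holds for $c\ge1/8$.

Thus {\it for $1/8\le c<1$ every orbit other than exact flipping tends to rolling, and for
$c>1$ every orbit other than exact rolling tends to flipping}. Both trends agree with
those found for capsules at low shear rate \cite{wang}. Some lower bound on $c$ is
necessary. As $c\to0$ one has $A\simeq\pi c/4$ and $B\to2/3$, so $\Phi\simeq-B/(3A)<0$ at
$C=\infty$, and flipping becomes stable too.

The orbit is selected at a rate $\sim\tau\beta^2$, while $y$ changes at a rate
$\sim\tau\gamma^2R^2$. For $|y|\gg R$, migration therefore takes place on the selected
orbit. For rolling, $X=Y=0$ and
\begin{equation}
P_{\rm roll}=-\frac{4-3w_6-3w_8}{24\lambda_2}.
\label{roll}
\end{equation}
{\it This is negative for every oblate cell.} First, $w_8<4/9$, because $M>A$. Second,
$w_6<8/9$, because
\[
\Delta_1-qSH_2=(6+2q-q^2)A^3+(2+10q)A^2B+3q^2AB^2-2q^2B^3
\]
is positive when $q\le1$: by Eqn. (\ref{ineq}), $2A^2B>2q^2B^3$.

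For flipping, put $X=\cos\theta$ and $Y=\sin\theta$. The time spent at $\theta$ is
proportional to $(X^2+qY^2)^{-1}$, so the mean of $\cos2j\theta$ is $[(c-1)/(c+1)]^j$.
Averaging Eqn. (\ref{law}) gives
\begin{equation}
\begin{aligned}
8(1+c)^3P_{\rm flip}={}&\frac{c(3c+1)\kappa_1+c(c+3)\kappa_2}{\lambda_0}\\
&+2\,\frac{c(4c^2+3c+1)\kappa_3+c(c-1)(\kappa_4-\kappa_5)+(c^2+3c+4)\kappa_6}{\lambda_1}\\
&+\frac{c(3c+1)(\kappa_7+\kappa_8)+c(c+3)\kappa_9}{\lambda_2}.
\end{aligned}
\label{flip}
\end{equation}
As $c\to0$, the coefficients $w_1$ and $w_3$ are $O(1/c)$ and the other $w_j$ are bounded.
The terms $1/q$ in $\kappa_1$ and $\kappa_7$ then dominate. As $c\to\infty$, one has
$A\simeq1/(3q)$, $B\simeq\ln c/q^2$, and all the $w_j$ are $O(q^2/\ln c)$. The term
$\frac29q^2$ in $\kappa_2$ then dominates. Hence
\begin{equation}
P_{\rm flip}\simeq\frac{7}{108\pi c^2}\quad(c\to0),\qquad
P_{\rm flip}\simeq\frac{c^5}{108\ln c}\quad(c\to\infty).
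\label{limits}
\end{equation}
Both limits are positive, while the sphere has $P<0$. {\it The migration of a flipping cell
therefore reverses on both sides of the sphere.} Table 1 locates one reversal between
$c=1/4$ and $1/3$, and one between $c=4$ and $5$. I have not proved that these are the
only zeros.

\begin{table}[hbtp]\centering
\begin{tabular}{c|cc|rrr|r|r}
$c$&$A$&$B$&$\lambda_0$ term&$\lambda_1$ term&$\lambda_2$ term&$P_{\rm flip}$&$P_{\rm roll}$\\
\hline
1/4&0.092225&0.302770&0.014&$-0.190$&0.215&0.039&$-0.563$\\
1/3&0.098902&0.240910&$-0.011$&$-0.141$&0.110&$-0.043$&$-0.471$\\
1&0.076190&0.057143&$-0.104$&$-0.139$&$-0.035$&$-0.278$&$-0.278$\\
2&0.039782&0.013474&$-0.008$&$-0.555$&$-0.124$&$-0.686$&$-0.167$\\
4&0.015034&0.0021613&4.58&$-4.43$&$-0.49$&$-0.34$&0.099\\
5&0.010442&0.0011214&13.24&$-8.96$&$-0.82$&3.46&0.267
\end{tabular}
\caption{Values obtained by substituting Eqn. (\ref{AB}) into Eqns. (\ref{roll}) and
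(\ref{flip}). The middle columns are the three contributions to $P_{\rm flip}$.}
\end{table}

The slender limit can be checked independently with resistive force theory. Take a rod
with normal drag coefficient $4\pi\mu/\ln c$ and bending stiffness
$\frac34\pi G(1-x_3^2/q)^2$. The quadratic shear gives it the uniform curvature
$4\tau\gamma Y^3c^4/(9\ln c)$. The axial strain rate $\beta XY$ moves the bent rod
sideways, at a speed equal to $\beta XYc^2/6$ times the curvature. Projection on $\e_y$
gives $P\simeq2X^2Y^4c^6/(27\ln c)$, which is the limit of the $\kappa_2$ term in Eqn.
(\ref{law}).
\vskip 5pt
It remains to include the walls. Let $l\gg R$ be the distance to the nearer one. For a
rigid spheroid, the equations for $(y,\p)$ in the channel are invariant under
$(t,X)\to(-t,-X)$. A Jeffery orbit crosses $X=0$ transversally twice per period, and
this persists when the walls are far away. An orbit meeting $X=0$ twice is closed, by
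the symmetry. Thus the walls cause no mean change of $y$ or $C$ at order $\tau^0$. At
order $\tau$, the image of the stresslet produces a drift $O(\tau\beta^2R^3/l^2)$. This is
smaller than Eqn. (\ref{law}) by a factor $Rd/l^2$, so the results above hold in the
channel for $l\gg\sqrt{Rd}$.

Closer to the wall, the lift is $-9\Sigma_{yy}/(64\pi\mu l^2)$, where $\Sigma$ is the
traceless stresslet \cite{smart}. It is easily found for a rolling cell. One has
$\Sigma=\frac83\pi\mu c\,\ep$, where $\ep$ solves Eqn. (\ref{weak}) for the shape
$Q+\delta Q$ and the strain rate $E-\tau\dot\ep^L$. In rolling, $\dot\ep^L=J/\lambda_2$ and
$|\ep^L_2|^2=\beta^2/(4\lambda_2^2)$. The normals are distributed with density
proportional to $(\n\cdot Q\n)^{-3/2}$, and the deformation multiplies this density by
$1-3\tau\k\cdot\ep^L\x=1-3\tau\Re(\ep^L_2\bar z^2)$. By azimuthal symmetry, this factor
affects only $\ep_0$. Eqn. (\ref{tang}) gives
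$\frac32\lambda_0\ep_0=-\frac92\tau A|\ep^L_2|^2$, so that
\[
\ep_{yy}=-\tfrac12\ep_0-\frac{\tau\beta^2}{2\lambda_2^2}
=-\frac{\tau\beta^2}{2\lambda_2^2}\Big(1-\frac{3A}{4\lambda_0}\Big).
\]
Since $\lambda_0>3A$, the wall is repulsive for every $c$. Put $x=|y|/d$ and measure time
in units of $d/V$. A rolling oblate cell then obeys
\begin{equation}
\dot x=-{\rm Ca}\,r^2x\Big[\,2|P_{\rm roll}|
+\frac{3c}{4\lambda_2^2}\Big(1-\frac{3A}{4\lambda_0}\Big)\frac{rx}{(1-x)^2}\Big].
\label{final}
\end{equation}
The second term is accurate for $R\ll l\ll d$, and is only an $O(r)$ correction
elsewhere. Eqn. (\ref{final}) therefore holds to leading order wherever the cell is many
radii from both the wall and the axis. For the proportions used in \cite{olla}, $c=1/4$,
the bracket is $1.13+3.58\,rx/(1-x)^2$. Away from the wall, the distance travelled
downstream while moving from $x_0$ to $x_1$ is
\begin{equation}
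\frac{d}{2|P_{\rm roll}|\,{\rm Ca}\,r^2}\Big[\ln\frac{x_0}{x_1}-\frac{x_0^2-x_1^2}{2}\Big].
\end{equation}
The stiffness playing the role of the membrane modulus of \cite{olla} is $GR$, and
${\rm Ca}\,r^2=r^3\mu V/(GR)$. The drift is thus of order $r^3$ throughout the channel,
including the outer region where that model gives $r^6$.
\vskip 5pt
In summary, a stiff oblate cell with $c\ge1/8$ reaches the middle of the channel in two
stages. It first turns its axis along the vorticity. It then rolls inwards at the rate
given by Eqn. (\ref{final}), driven by the quadratic shear and assisted by the wall.
No critical width appears. The freedom to leave the plane of shear is essential: at
$c=1/4$, a cell constrained to flip would drift outwards through the core of the channel.
Prolate cells do select flipping, and they move inwards at $c=2$ and $4$, but outwards at
$c=5$ and for all sufficiently large $c$.

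Some questions are left open. Within a few radii of the axis, the torque from the
quadratic shear discussed in \cite{olla} can no longer be neglected, and the final
orientation has not been determined here. The coefficients refer to a homogeneous solid;
a membrane enclosing a fluid would have a different $\W$, and the aspect ratios at which
the behavior changes could differ. Interactions between cells, which are important in
real blood, have not been considered.

\end{document}
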